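\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.9cm,right=2.9cm,top=2.8cm,bottom=2.8cm]{geometry}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S^{n-1}}
\newcommand{\W}{\dot W^{1,p}(\mathbb R^n)}
\newcommand{\E}{\mathcal E}
\newcommand{\Cp}{\mathcal C}
\newcommand{\daff}{\delta_{\rm aff}}
\newcommand{\dsob}{\delta_{\rm Sob}}
\newcommand{\av}[1]{\langle #1\rangle}

\title[A short proof of affine Sobolev stability]{A Short Proof of Sharp Stability for the Affine \(p\)-Sobolev Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
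We show that the deficit in the affine \(L^p\)-Sobolev inequality is comparable to the classical Sobolev deficit of a suitable volume-preserving linear image of the function. This gives a short proof of the stability theorem of Fan--Li--Zhang and Frank--Li--Yang for \(2\le p<n\), with the optimal exponent \(p\).

\medskip
\noindent{\bf Key words:} Affine Sobolev inequality, quantitative stability, centroid body.

\noindent{\bf 2020 Mathematics Subject Classification:} Primary 46E35; Secondary 26D10, 52A40.
\end{abstract}

\maketitle

\section{Introduction}

Let \(1<p<n\), \(p^*=\frac{np}{n-p}\) and \(p'=\frac p{p-1}\). We write \(\|\cdot\|_q\) for the norm of \(L^q(\R^n)\), and \(\W\) for the space of real functions \(u\in L^{p^*}\) with \(\nabla u\in L^p\). With \(S=S_{n,p}\) the sharp constant of Aubin and Talenti \cite{Aubin76,Talenti76}, the Sobolev inequality reads
\[
\dsob(u):=\|\nabla u\|_p^p-S^p\|u\|_{p^*}^p\ge0,\qquad u\in\W .
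\]
Let \(U\) be the positive multiple of \((1+|x|^{p'})^{-\frac{n-p}p}\) with \(\|U\|_{p^*}=1\). The deficit vanishes exactly on
\[
\mathcal M_{\rm Sob}=\{aU_{\lambda,x_0}:a\in\R,\ \lambda>0,\ x_0\in\R^n\},
\qquad U_{\lambda,x_0}(x)=\lambda^{\frac{n-p}p}U(\lambda(x-x_0)).
\]

Br\'ezis--Lieb \cite{BL85} asked for a lower bound on \(\dsob\) by the distance to \(\mathcal M_{\rm Sob}\), and Bianchi--Egnell \cite{BE91} found one for \(p=2\). For other \(p\), the results of Cianchi--Fusco--Maggi--Pratelli \cite{CFMP09}, Figalli--Neumayer \cite{FN19} and Neumayer \cite{Neumayer20} were followed by the theorem of Figalli--Zhang \cite{FZ22}, in which the gradient distance appears with the optimal power \(\max\{2,p\}\).

To describe the affine inequality, let \(\av{\cdot}\) be the average over \(\Sph\), let \(m_{n,p}=\av{|\xi_1|^p}\), and for \(u\ne0\) put
\[
G_u(\xi):=\frac1{m_{n,p}}\int_{\R^n}|\xi\cdot\nabla u|^p\,dx,
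\qquad
\E(u):=\av{G_u^{-n/p}}^{-1/n}.
\]
A nonzero function in \(L^{p^*}\) cannot be constant along a direction, so \(G_u^{1/p}\) is a norm on \(\R^n\). The energy \(\E(u)\) depends only on the volume of its unit ball, and hence \(\E(u\circ A)=\E(u)\) for \(A\in SL(n)\). Since \(\av{G_u}=\|\nabla u\|_p^p\), Jensen's inequality gives \(\E(u)\le\|\nabla u\|_p\). Extending the case \(p=1\) of Zhang \cite{Zhang99}, Lutwak--Yang--Zhang \cite{LYZ02} proved that
\[
\daff(u):=\E(u)^p-S^p\|u\|_{p^*}^p\ge0 .
\]

The first stability results in this setting were those of Wang \cite{Wang13}, for the affine P\'olya--Szeg\H{o} principle, and of Nguyen \cite{Nguyen16}, for \(p=1\). The sharp estimate for \(2\le p<n\) is due to Fan--Li--Zhang \cite{FLZ1} and, independently and with an additional remainder term, to Frank--Li--Yang \cite{FLY}. The range \(1<p<2\) is treated in \cite{FLZ2}. Following \cite{FLZ1}, set
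\[
(T_{\lambda A,x_0}u)(x)=\lambda^{-\frac{n-p}p}u(\lambda^{-1}A^{-1}x+x_0),
\qquad
d_{\rm aff}(u):=\inf\frac{\|\nabla(T_{\lambda A,x_0}u-aU)\|_p}{\|\nabla(T_{\lambda A,x_0}u)\|_p},
\]
where the infimum is over \(a\in\R\), \(A\in SL(n)\), \(\lambda>0\) and \(x_0\in\R^n\). We give a new proof of the main theorem of \cite{FLZ1}.

\begin{theorem}\label{thm:main}
Let \(2\le p<n\). There is \(c_{n,p}>0\) such that
\begin{equation}\label{eq:main}
\frac{\E(u)}{S\|u\|_{p^*}}-1\ge c_{n,p}\,d_{\rm aff}(u)^p
\qquad\text{for all }u\in\W\setminus\{0\}.
\end{equation}
No such inequality holds with an exponent smaller than \(p\).
\end{theorem}

The new ingredient is a comparison of the two deficits.

\begin{theorem}\label{thm:comparison}
Let \(2\le p<n\). There is \(c=c(n,p)>0\) such that, for all \(u\in\W\setminus\{0\}\),
\[
c\min_{A\in SL(n)}\dsob(u\circ A)\le\daff(u)\le\min_{A\in SL(n)}\dsob(u\circ A).
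\]
\end{theorem}

\subsection{Strategy of the proof}

The proofs in \cite{FLZ1,FLY} carry out the scheme of Figalli--Zhang for the functional \(\E\). They require a nonlinear expansion of \(\E\) at \(U\), the kernel and spectral gap of the affine Hessian, a compactness theorem for affine near-extremizers, and a modulation over the affine extremals. None of these is needed for Theorem~\ref{thm:comparison}, whose proof concerns only the function \(G_u\) on the sphere and never uses \(U\).

Suppose that \(u\) minimizes \(\|\nabla u\|_p\) in its \(SL(n)\)-orbit and that \(\|\nabla u\|_p=1\). Then \(\psi=G_u-1\) contains only spherical harmonics of even degree at least four. If \(\psi\) is small and \(\kappa=\frac{n+p}p\), then
\[
\dsob(u)-\daff(u)\approx\frac\kappa2\av{\psi^2}.
\]
We apply the sharp anisotropic Sobolev inequality to \(u\), with a norm built from the weight \(1-\kappa\psi\). To leading order this gives
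\[
\dsob(u)\ge(2-\nu)\frac\kappa2\av{\psi^2}
\]
with an explicit \(\nu<1\). So \(\daff(u)\) is at least a fixed fraction of \(\dsob(u)\). The smallness of \(\psi\) comes from the Arzel\`a--Ascoli theorem and the equality case of the \(L_p\) Busemann--Petty centroid inequality.

Theorem~\ref{thm:main} then follows from the classical estimate below. Put
\[
D(u):=\inf_{v\in\mathcal M_{\rm Sob}}\int_{\R^n}\Bigl(|\nabla(u-v)|^p+|\nabla v|^{p-2}|\nabla(u-v)|^2\Bigr)dx .
\]

\begin{proposition}\label{prop:classical}
Let \(2\le p<n\). There is \(c=c(n,p)>0\) such that \(\dsob(u)\ge cD(u)\) for all \(u\in\W\).
\end{proposition}

Only the first term of \(D\) is needed for Theorem~\ref{thm:main}, and with that term alone this is the theorem of \cite{FZ22}. The second term is also known; see the discussion in \cite[Section~1.1]{FLY}. So that no nonlinear stability theorem has to be taken on trust, we include a short proof of Proposition~\ref{prop:classical}, from three standard facts on which \cite{FLZ1} also relies.

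Several of our tools have been used in related ways. Haddad--Jim\'enez--Montenegro \cite{HJM16} derived the affine inequality from the anisotropic Sobolev and Busemann--Petty inequalities. Nguyen \cite{Nguyen16} used this route for stability in \(BV\). Mar\'in Sola \cite{MS} used it to reduce affine Faber--Krahn and isocapacitary stability to the Euclidean results. These two works are the closest to ours in method. Both rely on a non-sharp stability estimate for the centroid inequality and lose a power of the deficit, whereas Theorem~\ref{thm:comparison} is linear. The minimal position is due to Huang--Li \cite{HL16}, who showed that \(\E(u)\) is comparable to \(\min_A\|\nabla(u\circ A)\|_p\). For \(p=2\) the two are equal \cite{HL16,ST18}, and the resulting reduction in that case is noted in \cite{FLY}. Finally, the bound \(\nu<1\) is the counterpart of the positivity of the higher even sectors in \cite[Section~5]{FLZ1}. Cosine transform multipliers are used similarly near the ball in \cite{Ivaki,Reuter}.

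Section~\ref{sec:local} compares the deficits when \(G_u\) is nearly constant. Section~\ref{sec:global} removes this assumption and proves both theorems. Proposition~\ref{prop:classical} is proved in Section~\ref{sec:classical}, and the spherical harmonic computation is in Section~\ref{sec:spectral}. Constants depend only on \(n\) and \(p\), and \(2\le p<n\) except in Remark~\ref{rem:small}.

\section{Local comparison of the two deficits}\label{sec:local}

The \(p\)-cosine transform of an even function \(w\in C(\Sph)\) is
\[
\Cp w(z):=\frac1{m_{n,p}}\bigl\langle w(\xi)\,|\xi\cdot z|^p\bigr\rangle_\xi,\qquad z\in\R^n .
\]
It is \(C^1\) and homogeneous of degree \(p\), and it is convex if \(w\ge0\). We have \(\Cp1(z)=|z|^p\) and, by Fubini's theorem,
\begin{equation}\label{eq:fubini}
\av{\Cp w}=\av w,\qquad \av{wG_u}=\int_{\R^n}\Cp w(\nabla u)\,dx .
\end{equation}
If \(w>0\), then \((\Cp w)^{1/p}\) is a norm, and so is the support function of an origin-symmetric convex body \(K_w\). With \(\omega_n\) the volume of the unit ball, set
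\[
V(w):=\bigl(|K_w|/\omega_n\bigr)^{p/n}.
\]

The sharp anisotropic Sobolev inequality \cite{AFTL97,CNV04} states that
\[
\int_{\R^n}h_K(\nabla u)^p\,dx\ge\bigl(|K|/\omega_n\bigr)^{p/n}S^p\|u\|_{p^*}^p,\qquad u\in\W,
\]
for every origin-symmetric convex body \(K\) with support function \(h_K\). By \eqref{eq:fubini}, the choice \(K=K_w\) gives
\begin{equation}\label{eq:weighted}
\av{wG_u}\ge V(w)\,S^p\|u\|_{p^*}^p
\qquad\text{for every positive even }w\in C(\Sph).
\end{equation}

\subsection{Volume estimate}

We write \(\nabla_{\mathbb S}\) for the gradient on the sphere.

\begin{lemma}\label{lem:volume}
If \(w\in C(\Sph)\) is even and \(w\ge b\) for a constant \(b>0\), then
\[
V(w)\ge\av w-\frac1{2pb}\av{|\nabla_{\mathbb S}\Cp w|^2}.
\]
\end{lemma}

\begin{proof}
Let \(F=\Cp w\), and let \(\rho\) be the radial function of \(K_w\). For \(\theta\in\Sph\) and \(r>0\), the point \(r\theta\) lies in \(K_w\) if and only if \(r\le F(z)^{1/p}\) whenever \(z\cdot\theta=1\). Hence
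\[
\rho(\theta)^p=\inf_{y\perp\theta}F(\theta+y).
\]
The function \(F-b|\cdot|^p=\Cp(w-b)\) is convex, so it lies above its tangent plane at \(\theta\). For \(y\perp\theta\) this says that
\[
F(\theta+y)\ge F(\theta)+\nabla_{\mathbb S}F(\theta)\cdot y+b\bigl((1+|y|^2)^{p/2}-1\bigr).
\]
As \(p\ge2\), the last term is at least \(\frac{pb}2|y|^2\). Minimizing in \(y\) gives
\[
\rho^p\ge F-\frac{|\nabla_{\mathbb S}F|^2}{2pb}\qquad\text{on }\Sph .
\]
Now average, and use \eqref{eq:fubini} and \(V(w)=\av{\rho^n}^{p/n}\ge\av{\rho^p}\).
\end{proof}

\subsection{Local estimate}

Recall that \(\kappa=\frac{n+p}p\). Let \(\mathcal Y_2\) be the space of spherical harmonics of degree two, that is, of the functions \(\xi\cdot B\xi\) with \(B=B^T\) and \(\operatorname{tr}B=0\). Orthogonality on the sphere is meant in \(L^2(\Sph)\). The next statement is proved in Section~\ref{sec:spectral}.

\begin{proposition}\label{prop:spectral}
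We have \(\Cp Y=\kappa^{-1}Y\) on \(\Sph\) for \(Y\in\mathcal Y_2\). Moreover, there is \(\nu\in[0,1)\) such that every even \(\psi\in C(\Sph)\) with \(\av\psi=0\) and \(\psi\perp\mathcal Y_2\) satisfies
\[
\av{|\nabla_{\mathbb S}\Cp\psi|^2}\le\nu\,\frac p\kappa\,\av{\psi^2}.
\]
\end{proposition}

\begin{lemma}\label{lem:local}
There are \(\varepsilon_0,c_0>0\) such that \(\daff(u)\ge c_0\,\dsob(u)\) whenever
\[
\|\nabla u\|_p=1,\qquad G_u\perp\mathcal Y_2,\qquad \|G_u-1\|_{L^\infty(\Sph)}\le\varepsilon_0 .
\]
\end{lemma}

\begin{proof}
Take \(\varepsilon_0<\frac1{2\kappa}\), and set \(\psi=G_u-1\) and \(w=1-\kappa\psi\). Then \(\av\psi=0\), \(\av w=1\) and \(w\ge1-\kappa\varepsilon_0\). By Lemma~\ref{lem:volume} and Proposition~\ref{prop:spectral},
\[
V(w)\ge1-\frac{\nu}{1-\kappa\varepsilon_0}\,\frac\kappa2\av{\psi^2}.
\]
We insert this in \eqref{eq:weighted}. Since \(\av{wG_u}=1-\kappa\av{\psi^2}\) and \(S^p\|u\|_{p^*}^p\le1\), we obtain
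\begin{equation}\label{eq:lower}
\dsob(u)=1-S^p\|u\|_{p^*}^p\ge\Bigl(2-\frac\nu{1-\kappa\varepsilon_0}\Bigr)\frac\kappa2\av{\psi^2}.
\end{equation}
On the other hand, Taylor's formula and \(\av\psi=0\) give
\[
\av{(1+\psi)^{-n/p}}\le1+\frac np(1-\varepsilon_0)^{-\kappa-1}\frac\kappa2\av{\psi^2}.
\]
As \((1+s)^{-p/n}\ge1-\frac pns\) for \(s\ge0\), it follows that
\begin{equation}\label{eq:upper}
\dsob(u)-\daff(u)=1-\E(u)^p\le(1-\varepsilon_0)^{-\kappa-1}\frac\kappa2\av{\psi^2}.
\end{equation}
The quotient of the coefficients in \eqref{eq:upper} and \eqref{eq:lower} tends to \(\frac1{2-\nu}<1\) as \(\varepsilon_0\to0\). Fix \(\varepsilon_0\) so that it equals \(1-c_0\) with \(c_0>0\). Then \(\dsob(u)-\daff(u)\le(1-c_0)\dsob(u)\).
\end{proof}

\section{Affine normalization and global stability}\label{sec:global}

Call \(u\ne0\) \emph{minimal} if \(\|\nabla u\|_p\le\|\nabla(u\circ A)\|_p\) for all \(A\in SL(n)\). We first record the properties of this position that we need; compare \cite{HL16}.

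\begin{lemma}\label{lem:minimal}
For every nonzero \(u\in\W\) there is \(A\in SL(n)\) such that \(u\circ A\) is minimal. If \(u\) is minimal, then \(G_u\perp\mathcal Y_2\) and
\begin{equation}\label{eq:twosided}
\tfrac1n\|\nabla u\|_p\le\|\xi\cdot\nabla u\|_p\le\|\nabla u\|_p,\qquad\xi\in\Sph .
\end{equation}
\end{lemma}

\begin{proof}
For \(A\in SL(n)\) we have \(\|\nabla(u\circ A)\|_p=\|A^T\nabla u\|_p\). The right side is a norm on the space of all matrices, so it attains its minimum on the closed set \(SL(n)\).

Let \(u\) be minimal, and let \(B\) be symmetric and trace-free. Differentiating along \(A=e^{sB}\) at \(s=0\) gives
\begin{equation}\label{eq:isotropy}
\int_{\R^n}|\nabla u|^{p-2}\,\nabla u\cdot B\nabla u\,dx=0 .
\end{equation}
For \(Y(\xi)=\xi\cdot B\xi\), Proposition~\ref{prop:spectral} and homogeneity give \(\Cp Y(z)=\kappa^{-1}|z|^{p-2}z\cdot Bz\). So \(\av{YG_u}=0\) by \eqref{eq:fubini} and \eqref{eq:isotropy}. Taking \(B=\xi\otimes\xi-\frac1nI\) in \eqref{eq:isotropy} and using H\"older's inequality,
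\[
\tfrac1n\|\nabla u\|_p^p=\int_{\R^n}|\nabla u|^{p-2}(\xi\cdot\nabla u)^2\,dx\le\|\nabla u\|_p^{p-1}\|\xi\cdot\nabla u\|_p .
\]
This is the lower bound in \eqref{eq:twosided}. The upper bound is trivial.
\end{proof}

Let \(L\) be an origin-symmetric star body with positive continuous radial function \(\rho\) and volume \(\omega_n\), so that \(\av{\rho^n}=1\). In polar coordinates one sees that \(K_{\rho^{n+p}}\) is the \(L_p\) centroid body of \(L\), normalized so that the unit ball is its own centroid body. The \(L_p\) Busemann--Petty centroid inequality of Lutwak--Yang--Zhang \cite{LYZ00} (see also \cite{CG02}) therefore reads
\begin{equation}\label{eq:BP}
V(\rho^{n+p})\ge1,\quad\text{with equality only if \(L\) is a centered ellipsoid.}
\end{equation}

\begin{proposition}\label{prop:compact}
If \(u_k\) is minimal, \(\|\nabla u_k\|_p=1\) and \(\daff(u_k)\to0\), then \(G_{u_k}\to1\) uniformly on \(\Sph\).
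\end{proposition}

\begin{proof}
By \eqref{eq:twosided}, the norms \(G_{u_k}^{1/p}\) are uniformly Lipschitz, and on \(\Sph\) they are bounded above and away from zero. By the Arzel\`a--Ascoli theorem we may assume that \(G_{u_k}\to G>0\) uniformly on \(\Sph\), and it suffices to show that \(G=1\). Note that \(G\) is even, \(\av G=1\) and \(G\perp\mathcal Y_2\). Since \(\daff(u_k)\to0\),
\[
e:=\av{G^{-n/p}}^{-p/n}=\lim_k\E(u_k)^p=\lim_kS^p\|u_k\|_{p^*}^p .
\]
Put \(\rho=(e/G)^{1/p}\) and \(w=\rho^{n+p}\), so that \(\av{\rho^n}=1\) and \(wG=e\rho^n\). By \eqref{eq:weighted},
\[
e=\av{wG}=\lim_k\av{wG_{u_k}}\ge V(w)\,e .
\]
Thus equality holds in \eqref{eq:BP}, and \(G=Q^{p/2}\) for a positive definite quadratic form \(Q\). As \(Q-\av Q\in\mathcal Y_2\),
\[
\bigl\langle\bigl(Q^{p/2}-\av Q^{p/2}\bigr)\bigl(Q-\av Q\bigr)\bigr\rangle=0 .
\]
The integrand is positive wherever \(Q\ne\av Q\). Hence \(Q\) is constant on \(\Sph\), and \(G=1\).
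\end{proof}

\subsection{Proof of Theorem~\ref{thm:comparison}}

The upper bound holds because \(\daff(u)=\daff(u\circ A)\le\dsob(u\circ A)\). For the lower bound, Lemma~\ref{lem:minimal} and homogeneity allow us to assume that \(u\) is minimal and \(\|\nabla u\|_p=1\). Then \(\min_A\dsob(u\circ A)=\dsob(u)\le1\). By Proposition~\ref{prop:compact} there is \(\eta>0\) such that \(\daff(u)\le\eta\) forces \(\|G_u-1\|_{L^\infty(\Sph)}\le\varepsilon_0\). In that case Lemma~\ref{lem:local} gives \(\daff(u)\ge c_0\dsob(u)\). Otherwise \(\daff(u)>\eta\ge\eta\,\dsob(u)\). \qed

\subsection{Proof of Theorem~\ref{thm:main}}

Both sides of \eqref{eq:main} are unchanged when \(u\) is replaced by \(u\circ A\) with \(A\in SL(n)\), so we may assume that \(u\) is minimal. The map \(T_{\lambda I,x_0}\) preserves \(\|\nabla\cdot\|_p\) and sends \(U_{\lambda,x_0}\) to \(U\). Hence \(D(u)\ge\|\nabla u\|_p^p\,d_{\rm aff}(u)^p\). We use \(s^{1/p}-1\ge\frac1p(1-s^{-1})\) for \(s\ge1\), then \(\E(u)\le\|\nabla u\|_p\) and Theorem~\ref{thm:comparison}, and finally Proposition~\ref{prop:classical}:
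\[
\frac{\E(u)}{S\|u\|_{p^*}}-1\ge\frac{\daff(u)}{p\,\E(u)^p}\ge c\,\frac{\dsob(u)}{\|\nabla u\|_p^p}\ge c'\,d_{\rm aff}(u)^p .
\]
This proves \eqref{eq:main}.

For the optimality of the exponent we use a distant bump, as in \cite{FZ22,FLZ1}. We give it a negative sign, which makes the distance easy to estimate. We claim that every \(u\ne0\) satisfies
\begin{equation}\label{eq:sign}
d_{\rm aff}(u)\ge\frac{\beta}{3\|u\|_{p^*}},\qquad\beta:=\min\{\|u_+\|_{p^*},\|u_-\|_{p^*}\}.
\end{equation}
Indeed, let \(T=T_{\lambda A,x_0}\) and \(N=\|\nabla(Tu-aU)\|_p\). The function \(aU\) does not change sign, and \(T\) preserves the \(L^{p^*}\)-norms of \(u_\pm\). Therefore
\[
N\ge S\|Tu-aU\|_{p^*}\ge S\beta,
\qquad
\|\nabla Tu\|_p\le N+S\|aU\|_{p^*}\le2N+S\|u\|_{p^*}.
\]
So \(N/\|\nabla Tu\|_p\ge\beta/(2\beta+\|u\|_{p^*})\), which gives \eqref{eq:sign}.

Fix \(0\le\zeta\in C_c^\infty(\R^n)\) with \(\|\zeta\|_{p^*}=1\). For \(0<\varepsilon<1\), cutting off and mollifying \(U\) gives \(0\le f_\varepsilon\in C_c^\infty(\R^n)\) with \(\|f_\varepsilon\|_{p^*}=1\) and \(\|\nabla f_\varepsilon\|_p^p\le S^p+\varepsilon^p\). Let \(u_\varepsilon=f_\varepsilon-\varepsilon\zeta(\cdot-y_\varepsilon)\), with \(y_\varepsilon\) chosen so that the two supports are disjoint. Then \(1\le\|u_\varepsilon\|_{p^*}\le2\) and
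\[
\E(u_\varepsilon)^p\le\|\nabla u_\varepsilon\|_p^p\le S^p+(1+\|\nabla\zeta\|_p^p)\,\varepsilon^p .
\]
The left side of \eqref{eq:main} is thus \(O(\varepsilon^p)\), while \(d_{\rm aff}(u_\varepsilon)\ge\varepsilon/6\) by \eqref{eq:sign}. Letting \(\varepsilon\to0\) excludes every exponent below \(p\). \qed

\begin{remark}
Theorem~\ref{thm:comparison} and Proposition~\ref{prop:classical} also give \(\daff(u)\ge c\inf_{A\in SL(n)}D(u\circ A)\). This contains the two-term estimate of \cite[Theorem~1.1]{FLY}.
\end{remark}

\section{Proof of Proposition~\ref{prop:classical}}\label{sec:classical}

We follow the scheme of \cite{BE91,FZ22}, but use the convexity of the Taylor remainder of \(|\cdot|^p\) in place of the refined vector inequalities of \cite{FZ22}.

Recall that \(-\Delta_pU=S^pU^{p^*-1}\), and put \(Z_0=\frac{n-p}pU+x\cdot\nabla U\) and \(Z_i=\partial_iU\) for \(1\le i\le n\). Let \(L^2_U=L^2(\R^n,U^{p^*-2}dx)\), and let \(\mathcal H_U\) be the completion of \(C_c^\infty(\R^n)\) in the norm \((\int|\nabla U|^{p-2}|\nabla\phi|^2dx)^{1/2}\). By H\"older's inequality, \(\W\subset\mathcal H_U\). Let \(M(x)\) be the Hessian of \(|\cdot|^p\) at \(\nabla U(x)\), so that
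\[
y\cdot M(x)y=p|\nabla U(x)|^{p-2}\Bigl(|y|^2+(p-2)\frac{(x\cdot y)^2}{|x|^2}\Bigr).
\]
We use the following three published facts.
\begin{enumerate}
\item[(a)] If \(\|u_k\|_{p^*}=1\) and \(\|\nabla u_k\|_p\to S\), then \(\|\nabla(u_k-v_k)\|_p\to0\) for suitable \(v_k\) of the form \(\pm U_{\lambda,x_0}\) \cite{Lions85}.
\item[(b)] The embedding \(\mathcal H_U\hookrightarrow L^2_U\) is compact; see \cite[Corollary~6.2]{FN19} or \cite[Proposition~3.2]{FZ22}.
\item[(c)] There is \(\gamma>0\) such that every \(\phi\in\mathcal H_U\) orthogonal in \(L^2_U\) to \(U,Z_0,\dots,Z_n\) satisfies
\[
\int_{\R^n}\nabla\phi\cdot M\nabla\phi\,dx\ge pS^p(p^*-1+2\gamma)\|\phi\|_{L^2_U}^2 ;
\]
see \cite[Proposition~3.1]{FN19}, \cite[Proposition~3.6]{FZ22} and \cite{PV21}.
\end{enumerate}

The remainder \(R(z,y)=|z+y|^p-|z|^p-p|z|^{p-2}z\cdot y\) is convex in \(y\), and
\begin{equation}\label{eq:R}
R(z,y)\ge p|y|^2\int_0^1(1-s)|z+sy|^{p-2}ds\ge c\bigl(|y|^p+|z|^{p-2}|y|^2\bigr).
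\end{equation}
The second inequality holds because the integral is continuous, homogeneous of degree \(p-2\) in \((z,y)\), and positive for \((z,y)\ne(0,0)\).

\begin{proof}[Proof of Proposition~\ref{prop:classical}]
Suppose that \(\dsob(u_k)<\frac1kD(u_k)\) for all \(k\). Since \(D(u_k)\le2\|\nabla u_k\|_p^p\), we have \(u_k\ne0\) and \(\|\nabla u_k\|_p/\|u_k\|_{p^*}\to S\).

\emph{Step 1: choice of the bubble.} As in \cite[Lemma~4.1]{FZ22}, we obtain orthogonality from a variational problem. Let
\[
I_k=\sup_{\lambda,x_0}\Bigl|\int_{\R^n}U_{\lambda,x_0}^{p^*-1}u_k\,dx\Bigr| .
\]
By (a) and H\"older's inequality, \(I_k/\|u_k\|_{p^*}\to1\). The supremum is attained, because \(U_{\lambda,x_0}^{p^*-1}\rightharpoonup0\) in \(L^{(p^*)'}\) as \(|\log\lambda|+|x_0|\to\infty\). After translating, dilating and multiplying \(u_k\) by a constant, we may assume that \(I_k=\int U^{p^*-1}u_k\,dx=1\). Then \(\|u_k\|_{p^*}\to1\) and \(\|\nabla u_k\|_p\to S\).

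Since \(|Z_i|\le CU\), we may differentiate in \((\lambda,x_0)\) at the maximum, and we find \(\int U^{p^*-2}Z_iu_k\,dx=0\) for \(0\le i\le n\). Also \(\int U^{p^*-1}Z_i\,dx=0\), since \(\|U_{\lambda,x_0}\|_{p^*}\) is constant. Hence \(\phi_k=u_k-U\) is orthogonal in \(L^2_U\) to \(U,Z_0,\dots,Z_n\). By the equation for \(U\),
\[
R_k:=\int_{\R^n}R(\nabla U,\nabla\phi_k)\,dx=\|\nabla u_k\|_p^p-S^p\to0 .
\]
By \eqref{eq:R}, \(0<D(u_k)\le CR_k\), so \(\dsob(u_k)=o(R_k)\). Moreover \(\|\phi_k\|_{p^*}^{p^*}\le CR_k^{p^*/p}=o(R_k)\), and \(t_k:=\|\phi_k\|_{L^2_U}\) satisfies \(0<t_k\le\|\phi_k\|_{p^*}\to0\).

\emph{Step 2: upper bound.} Since \(p^*>2\), for all real \(s\) we have
\[
|1+s|^{p^*}\le1+p^*s+\tfrac{p^*}2(p^*-1+\gamma)s^2+C|s|^{p^*}.
\]
Applying this with \(s=\phi_k/U\), and using concavity and \(\int U^{p^*-1}\phi_k\,dx=0\), we get
\[
\|u_k\|_{p^*}^p-1\le\tfrac p{p^*}\bigl(\|u_k\|_{p^*}^{p^*}-1\bigr)\le\tfrac p2(p^*-1+\gamma)t_k^2+o(R_k).
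\]
As \(R_k=\dsob(u_k)+S^p(\|u_k\|_{p^*}^p-1)\), it follows that
\begin{equation}\label{eq:limsup}
\limsup_k\frac{R_k}{t_k^2}\le\frac p2S^p(p^*-1+\gamma).
\end{equation}

\emph{Step 3: lower bound.} By \eqref{eq:R} and \eqref{eq:limsup}, \(f_k=\phi_k/t_k\) is bounded in \(\mathcal H_U\). By (b), a subsequence converges to some \(f\), weakly in \(\mathcal H_U\) and strongly in \(L^2_U\). Thus \(\|f\|_{L^2_U}=1\), and \(f\) is orthogonal to \(U,Z_0,\dots,Z_n\).

Let \(X\) be a continuous vector field with compact support in \(\R^n\setminus\{0\}\). By convexity,
\[
t_k^{-2}R(\nabla U,t_k\nabla f_k)\ge t_k^{-2}R(\nabla U,t_kX)+t_k^{-1}\nabla_yR(\nabla U,t_kX)\cdot(\nabla f_k-X).
\]
The right side vanishes outside \(\operatorname{supp}X\). On \(\operatorname{supp}X\), since \(|\cdot|^p\) is \(C^2\),
\[
t_k^{-2}R(\nabla U,t_kX)\to\tfrac12X\cdot MX,\qquad t_k^{-1}\nabla_yR(\nabla U,t_kX)\to MX
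\]
uniformly. Also \(\nabla f_k\rightharpoonup\nabla f\) in \(L^2(\operatorname{supp}X)\), because \(|\nabla U|\) is bounded below there. Therefore
\[
\liminf_k\frac{R_k}{t_k^2}\ge\int_{\R^n}MX\cdot\bigl(\nabla f-\tfrac12X\bigr)dx .
\]
Let \(X\to\nabla f\) in \(L^2(|\nabla U|^{p-2}dx)\). The right side tends to \(\frac12\int\nabla f\cdot M\nabla f\,dx\), which is at least \(\frac p2S^p(p^*-1+2\gamma)\) by (c). This contradicts \eqref{eq:limsup}.
\end{proof}

\section{Spectral decomposition of the \(p\)-cosine transform}\label{sec:spectral}

By the Funk--Hecke theorem \cite[Theorem~1.2.9]{DX13}, \(\Cp\) acts on the spherical harmonics of even degree \(\ell\) as multiplication by a number \(\mu_\ell\). These numbers are well known, and we derive the recursion that we need.

\begin{lemma}\label{lem:multipliers}
We have \(\mu_0=1\) and \((n+p+\ell)\mu_{\ell+2}=(p-\ell)\mu_\ell\) for even \(\ell\ge0\).
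\end{lemma}

\begin{proof}
Let \(P(x)=x_1+ix_2\). The polynomial \(P^\ell\) is harmonic and equals \(1\) at \(e_1\), so \(m_{n,p}\mu_\ell=\av{|\xi_1|^pP^\ell}\). The divergence theorem in the unit ball, applied to the field \(|x_1|^pP^{\ell+1}(e_1+ie_2)\), gives
\[
(n+p+\ell)\av{|\xi_1|^pP^{\ell+2}}=p\av{|\xi_1|^{p-2}\xi_1P^{\ell+1}}
=p\av{|\xi_1|^pP^\ell}+ip\av{|\xi_1|^{p-2}\xi_1\xi_2P^\ell}.
\]
The angular derivative \((x_1\partial_2-x_2\partial_1)(|x_1|^pP^\ell)\) has mean zero on \(\Sph\). This says that the last term above equals \(-\ell\av{|\xi_1|^pP^\ell}\).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:spectral}]
Lemma~\ref{lem:multipliers} gives \(\mu_2=\frac p{n+p}=\kappa^{-1}\), which is the first assertion. Let \(\lambda_\ell=\ell(\ell+n-2)\), and let \(\psi_\ell\) be the component of \(\psi\) of degree \(\ell\). By hypothesis only even \(\ell\ge4\) occur, and
\[
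\av{|\nabla_{\mathbb S}\Cp\psi|^2}=\sum_\ell\lambda_\ell\mu_\ell^2\av{\psi_\ell^2}.
\]
For \(\ell\ge4\) we have
\[
\frac{\lambda_{\ell+2}}{\lambda_\ell}=\frac{\ell+2}\ell\cdot\frac{\ell+n}{\ell+n-2}\le\Bigl(\frac{\ell+2}\ell\Bigr)^2,
\qquad
\frac{|p-\ell|}{n+p+\ell}\le\frac\ell{\ell+2}.
\]
The second inequality is clear if \(\ell\ge p\). If \(\ell<p\), its left side is less than \(\frac12\) because \(p<n\). Thus \(\lambda_\ell\mu_\ell^2\) is nonincreasing along even \(\ell\ge4\), and the required estimate holds with
\begin{equation}\label{eq:nu}
\nu=\frac\kappa p\lambda_4\mu_4^2=\frac{n+2}{n+p}\Bigl(\frac{2p-4}{n+p+2}\Bigr)^2 .
\end{equation}
Since \(2\le p<n\), the first factor is at most \(1\) and the second is less than \(1\).
\end{proof}

\begin{remark}\label{rem:small}
Theorem~\ref{thm:comparison} also holds for \(1<p<2\), since its proof uses \(p\ge2\) only twice. In \eqref{eq:nu} one now has \(\nu\le\frac43\cdot\frac4{25}<1\). In Lemma~\ref{lem:volume}, let \(b\le w\le b'\). Only those \(y\) with \(F(\theta+y)\le F(\theta)\) matter, and they satisfy \((1+|y|^2)^{p/2}\le b'/b\). For such \(y\), concavity gives
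\[
(1+|y|^2)^{p/2}-1\ge\tfrac p2|y|^2(1+|y|^2)^{p/2-1}\ge\tfrac{pb}{2b'}|y|^2 .
\]
So the lemma holds with \(b^2/b'\) in place of \(b\), which does not affect the limit \(\varepsilon_0\to0\) in Lemma~\ref{lem:local}. Together with the Figalli--Zhang theorem for \(1<p<2\), this recovers the inequality of \cite{FLZ2}, namely \eqref{eq:main} with exponent \(2\).
\end{remark}

\end{document}
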